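\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Global Rigidity of Triangulated Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cruickshank, Jackson and Tanigawa showed that, for $d\geq 3$, the graph of a simplicial $(d-1)$-circuit on at least $d+2$ vertices is generically globally rigid in $\R^d$ exactly when it is $(d+1)$-connected and, for $d=3$, non-planar. This includes the graphs of connected triangulated $(d-1)$-manifolds. We give a short proof of their theorem. Its main step shows that, in a suitably chosen counterexample, every rigid induced proper subgraph is complete. For $d\geq 4$, the link of a single vertex then gives a contradiction. For $d=3$, one edge contraction does. The proof uses no block trees, no gluing theorem for global rigidity and no earlier results on braced triangulations.
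\end{abstract}

\section{Introduction}

It has been known since Cauchy that a convex triangulated sphere in $\R^3$ cannot be flexed. Gluck~\cite{G} showed that convexity can be traded for genericity, and Fogelsanger~\cite{F} removed the restriction on the topology of the surface. Connelly raised the finer question of when the edge lengths of a generic triangulated surface determine it completely, and proposed that 4-connectivity is enough for every surface other than the sphere. Jord\'an and Tanigawa~\cite{JT} confirmed this for the torus and the projective plane. Cruickshank, Jackson and Tanigawa~\cite{CJT} then settled the question, together with its analogue in every higher dimension. The purpose of this paper is to give a short proof of their theorem.

A \emph{realisation} of a graph $G$ in $\R^d$ is a map $p:V(G)\to\R^d$, and the pair $(G,p)$ is a \emph{framework}. Realisations $p$ and $q$ are \emph{equivalent} if $\|p_i-p_j\|=\|q_i-q_j\|$ for all edges $ij$, and \emph{congruent} if this holds for all pairs of vertices. We call $(G,p)$ \emph{globally rigid} if every realisation in $\R^d$ equivalent to $p$ is congruent to $p$, and \emph{rigid} if this is true of the equivalent realisations sufficiently near $p$. A realisation is \emph{generic} if its coordinates are algebraically independent over $\mathbb{Q}$. Each of the two properties holds for all generic realisations of $G$ in $\R^d$ or for none~\cite{AR,C,GHT}, and in the former case we attribute it to the graph $G$. The following conditions are necessary for global rigidity.

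\begin{theorem}[Hendrickson~\cite{H}]\label{thm:H}
If $G$ is globally rigid in $\R^d$ and has at least $d+2$ vertices, then $G$ is $(d+1)$-connected and $G-e$ is rigid in $\R^d$ for every edge $e$.
\end{theorem}

A \emph{simplicial $k$-cycle} is a finite family $\cS$ of $(k+1)$-sets such that every $k$-set lies in an even number of members of $\cS$. A \emph{simplicial $k$-circuit} is a minimal non-empty simplicial $k$-cycle.\footnote{In~\cite{CJT} two copies of the same set also count as a circuit. For $k=d-1$ its graph is $K_d$, which is globally rigid. We set this case aside, so our families have no repeated members.} The \emph{graph} $G(\cS)$ has vertex set $V(\cS)=\bigcup_{F\in\cS}F$, and two vertices are adjacent if some member of $\cS$ contains both. The facets of a connected closed triangulated $k$-manifold form a simplicial $k$-circuit, since each $(k-1)$-face lies in exactly two facets and any two facets are joined by a sequence of adjacent ones. So the next theorem covers triangulated manifolds.

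\begin{theorem}[{\cite[Theorems 1.2--1.4]{CJT}}]\label{thm:main}
Let $d\geq3$ and let $G$ be the graph of a simplicial $(d-1)$-circuit. Then $G$ is globally rigid in $\R^d$ if and only if either $G\in\{K_d,K_{d+1}\}$, or $G$ is $(d+1)$-connected and is non-planar when $d=3$.
\end{theorem}

Necessity follows from Theorem~\ref{thm:H}, because a planar graph on $n\geq 3$ vertices has at most $3n-6$ edges, while rigidity in $\R^3$ requires at least $3n-6$. We prove sufficiency in a form that allows extra edges. This form is also known~\cite[Theorem 8.1]{CJT}, and it contains the theorem of~\cite{JT} that a 4-connected graph obtained by adding at least one edge to a plane triangulation is globally rigid in $\R^3$.

\begin{theorem}\label{thm:span}
Let $d\geq 3$ and let $G$ be a $(d+1)$-connected graph which has the graph of a simplicial $(d-1)$-circuit as a spanning subgraph. If $d=3$, suppose also that $G$ is non-planar. Then $G$ is globally rigid in $\R^d$.
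\end{theorem}

The proof in~\cite{CJT} contracts an edge and applies Fogelsanger's decomposition to break the circuit into smaller ones. It meets two obstacles. The pieces need not be $(d+1)$-connected, so their block trees have to be tracked and a gluing theorem proved for them. The contraction also has to be undone, which takes a second induction. For $d=3$ both steps rely on earlier theorems about braced triangulations~\cite{JT,CJT2}. Cruickshank~\cite{Cr} recently removed the second obstacle by proving Whiteley's vertex splitting conjecture. Substituting his theorem for Section~7 of~\cite{CJT} gives the simplest previous proof that we know of. It leaves the first obstacle, and the dependence on~\cite{JT}, in place.

We avoid that obstacle by taking a counterexample with as few vertices as possible and then as \emph{many} edges as possible. A lemma of Jord\'an and Vill\'anyi~\cite{JV} shows that its smaller circuits inherit its connectivity, and induction then shows that they span cliques. Thus there is nothing to glue. It follows that the given circuit is not a sum of cycles on fewer vertices, and this fact drives the rest of the proof. For $d\geq4$ no vertex splitting theorem for global rigidity is needed.

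Several of the ideas come from earlier work. Jord\'an and Vill\'anyi used their lemma, which extends a result of Tanigawa~\cite{T}, to reprove the characterisation of global rigidity in the plane. Vill\'anyi~\cite{V} applied it to graphs in which every edge it can supply is already present. Our Lemma~\ref{lem:contract} is a condensed form of Fogelsanger's construction~\cite{F}, and the use of cones over links goes back to Kalai's proof of the Lower Bound Theorem~\cite{K}. For $d=3$ we follow~\cite{CJT} in adding a diagonal to a separating quadrilateral and in counting the triangles on an edge.

Section~\ref{sec:pre} lists the general facts about rigidity that we assume and proves the lemma of Jord\'an and Vill\'anyi. Section~\ref{sec:circuits} develops what we need about circuits, including a proof of Fogelsanger's theorem. Theorem~\ref{thm:span} is proved in Section~\ref{sec:proof}. The case $d=3$ uses the vertex splitting theorem, and we include a proof of it in Section~\ref{sec:split}.

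\subsubsection*{Notation}

Graphs are finite and simple, and a $k$-connected graph has more than $k$ vertices. For $X\subseteq V(G)$, we write $G[X]$ for the induced subgraph and $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$. We identify a component with its vertex set. A \emph{$k$-clique} is a set of $k$ pairwise adjacent vertices. A \emph{separation} of $G$ is a partition $(A,S,B)$ of $V(G)$ with $A,B\neq\emptyset$ and no edge between $A$ and $B$. The simple graph $G/uv$ is obtained by identifying $u$ with $v$, and we call the merged vertex $v$. Throughout, $d\geq3$, and rigidity and global rigidity refer to $\R^d$ unless we say otherwise.

\section{Background on rigidity}\label{sec:pre}

An \emph{infinitesimal motion} of $(G,p)$ is a map $m:V(G)\to\R^d$ with $\langle p_i-p_j,m_i-m_j\rangle=0$ for all edges $ij$. The matrix of this linear system is the \emph{rigidity matrix}. The framework is \emph{infinitesimally rigid} if all its infinitesimal motions are \emph{trivial}, that is, of the form $m_i=Kp_i+t$ with $K$ skew-symmetric. When $p$ affinely spans $\R^d$, this says that the rigidity matrix has its largest possible rank, $d|V(G)|-\binom{d+1}{2}$. For generic $p$ it is equivalent to rigidity~\cite{AR}.

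A \emph{stress} of $(G,p)$ is a map $\omega:E(G)\to\R$ with $\sum_{j\in N(i)}\omega_{ij}(p_i-p_j)=0$ at every vertex $i$. Equivalently,
\begin{equation}\label{eq:work}
\sum_{ij\in E(G)}\omega_{ij}\langle p_i-p_j,m_i-m_j\rangle=0\qquad\text{for all } m:V(G)\to\R^d .
\end{equation}
Its \emph{stress matrix} is the Laplacian matrix of $G$ with edge weights $\omega$.

\begin{theorem}[Connelly~\cite{C}; Gortler, Healy and Thurston~\cite{GHT}]\label{thm:GHT}
A generic framework in $\R^d$ on $n\geq d+2$ vertices is globally rigid if and only if it has a stress matrix of rank $n-d-1$.
\end{theorem}

We also assume the following standard facts. Part (a) is due to Asimow and Roth~\cite{AR}, parts (b) and (c) to Whiteley~\cite{Wsplit,Wcone}, and part (d) is folklore; see~\cite[Section 2]{JV}.

\begin{lemma}\label{lem:standard}
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item The union of two rigid graphs with at least $d$ common vertices is rigid.
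\item If the ends of an edge $uv$ of $G$ have at least $d-1$ common neighbours and $G/uv$ is rigid, then $G$ is rigid.
\item If $G$ is rigid in $\R^{d-1}$, then joining a new vertex to all vertices of $G$ gives a graph which is rigid in $\R^d$.
\item The realisations equivalent to a generic realisation of a rigid graph form finitely many congruence classes.
\end{enumerate}
\end{lemma}

The next lemma is a combination of Lemma~3.2 and Corollary~4.2 of~\cite{JV}.

\begin{lemma}[Jord\'an and Vill\'anyi]\label{lem:JV}
Suppose that $G[X]$ is rigid and that non-adjacent vertices $x,y\in X$ are joined by a path whose interior avoids $X$. If $G+xy$ is globally rigid, then so is $G$.
\end{lemma}

\begin{proof}
Fix a generic realisation $p$ of $G[X]$ and put $\ell=\|p_x-p_y\|$. By Lemma~\ref{lem:standard}(d) there is a $\delta>0$ such that, in every equivalent realisation of $G[X]$, the distance from $x$ to $y$ is either $\ell$ or differs from $\ell$ by at least $\delta$. Let $z$ be the neighbour of $y$ on the path. Extend $p$ to a generic realisation of $G$, placing the interior vertices of the path so near $p_x$ that its edges between $x$ and $z$ have total length less than $\delta/2$.

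Let $(G,q)$ be equivalent to $(G,p)$. Both $\|q_x-q_y\|$ and $\ell$ differ from $\|q_z-q_y\|=\|p_z-p_y\|$ by less than $\delta/2$, so they are equal. Hence $q$ is equivalent to $p$ as a realisation of $G+xy$, and is therefore congruent to $p$. Thus $G$ has a globally rigid generic realisation.
\end{proof}

\section{Simplicial circuits in a graph}\label{sec:circuits}

\subsection{Definitions and basic properties}

The \emph{sum} of two families of sets is their symmetric difference, denoted by $\sd$. The \emph{boundary} $\partial\cZ$ of a family $\cZ$ of $r$-sets consists of the $(r-1)$-sets that lie in an odd number of members of $\cZ$. The map $\partial$ is additive, $\partial\partial\cZ=\emptyset$, and the simplicial cycles are the families with empty boundary. Every simplicial cycle is a disjoint union of simplicial circuits.

A \emph{chain in} a graph $G$ is a family of $d$-cliques of $G$. A \emph{cycle in $G$}, or a \emph{circuit in $G$}, is a chain which is a simplicial $(d-1)$-cycle or $(d-1)$-circuit, respectively. A chain $\cZ$ is \emph{spanning} if $V(\cZ)=V(G)$. We call a cycle in $G$ \emph{reducible} if it is a sum of non-spanning cycles in $G$, or equivalently of non-spanning circuits in $G$. Otherwise it is \emph{irreducible}.

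\begin{lemma}\label{lem:basic}
Let $\cZ$ be a non-empty simplicial cycle.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item If $w\in F\in\cZ$, then some member of $\cZ$ contains $F-w$ and avoids $w$. In particular, no vertex lies in every member of $\cZ$.
\item If $\cZ$ is a $(d-1)$-cycle, then the ends of each edge of $G(\cZ)$ have at least $d-1$ common neighbours in $G(\cZ)$. Hence $G(\cZ)$ has minimum degree at least $d$, and it is either $K_{d+1}$ or has at least $d+2$ vertices.
\item If $\cZ$ is a $(d-2)$-cycle and $V(\cZ)$ is a clique of $G$, then $\cZ$ is the boundary of a chain in $G[V(\cZ)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $F-w$ lies in an even number of members of $\cZ$. For (b), a member $F$ containing $u$ and $v$ supplies $d-2$ common neighbours, and applying (a) to a third vertex of $F$ supplies another. For (c), fix $w\in V(\cZ)$ and put $\cT=\{F+w: w\notin F\in\cZ\}$. Every member of the simplicial cycle $\cZ\sd\partial\cT$ contains $w$, so this cycle is empty by (a).
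\end{proof}

\subsection{Reducibility and contraction}

The next two lemmas deal with irreducible and reducible cycles in turn.

\begin{lemma}\label{lem:contract}
Suppose that $G$ has at least $d+2$ vertices and contains an irreducible cycle. Then $G/uv$ has a spanning circuit for every $uv\in E(G)$.
\end{lemma}

\begin{proof}
Let $\pi$ be the additive map on families which discards each set containing both $u$ and $v$, and replaces $u$ by $v$ in every other set. Then $\pi\partial=\partial\pi$, and $\pi$ takes chains in $G$ to chains in $G/uv$. For a chain $\cZ$, let $\cZ^-$ consist of the members that do not contain both $u$ and $v$.

Choose an irreducible cycle $\cZ$ in $G$ with $|\cZ^-|$ as small as possible. It is spanning, and so is $\cZ^-$, by Lemma~\ref{lem:basic}(a) applied with $w=u$ and $w=v$. We show that
\begin{equation}\label{eq:minimal}
\partial\pi\cY\neq\emptyset\quad\text{whenever}\quad\emptyset\neq\cY\subsetneq\cZ^- .
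\end{equation}
If not, then $\pi\partial\cY=\emptyset$ for some such $\cY$. No member of $\partial\cY$ contains both $u$ and $v$, so the members of $\partial\cY$ cancel in pairs $\{R+u,R+v\}$, where $R$ runs over some family $\cL$ of $(d-2)$-sets. Since $uv$ is an edge, each set $R+u+v$ is a clique of $G$. Put $\cZ_1=\cY\cup\{R+u+v:R\in\cL\}$. Every member of $\partial\cZ_1$ contains both $u$ and $v$, so $\partial\cZ_1=\emptyset$ by Lemma~\ref{lem:basic}(a). Thus $\cZ_1$ and $\cZ_2=\cZ\sd\cZ_1$ are cycles in $G$, with $\cZ_1^-=\cY$ and $\cZ_2^-=\cZ^-\setminus\cY$. Both are reducible by the choice of $\cZ$, and hence so is their sum $\cZ$. This contradiction proves~\eqref{eq:minimal}.

Two members of $\cZ^-$ with the same image under $\pi$ would cover only $d+1$ vertices, so they would form a proper subfamily of $\cZ^-$ violating~\eqref{eq:minimal}. Hence the members of $\cZ^-$ have distinct images, and the cycle $\pi\cZ=\pi\cZ^-$ spans $G/uv$. It is a circuit by~\eqref{eq:minimal}.
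\end{proof}

\begin{lemma}\label{lem:local}
Let $\cQ$ be a family of subsets of $V(G)$ such that each $d$-clique of $G$ lies in exactly one member of $\cQ$, and the vertex set of each non-spanning circuit in $G$ lies in a member of $\cQ$. If $G$ has a reducible spanning circuit $\cS$, then $V(G)\in\cQ$.
\end{lemma}

\begin{proof}
Write $\cS$ as a sum of non-spanning circuits $\cZ_i$, and choose $Q\in\cQ$ containing some member of $\cS$. By the hypotheses on $\cQ$, each $\cZ_i$ has all or none of its members inside $Q$. So the members of $\cS$ inside $Q$ form a sum of some of the $\cZ_i$, and hence a non-empty cycle. As $\cS$ is a circuit, this cycle is $\cS$ itself. Therefore $Q=V(G)$.
\end{proof}

\begin{theorem}[Fogelsanger~\cite{F}]\label{thm:F}
For $d\geq3$, every graph $G$ with a spanning simplicial $(d-1)$-circuit $\cS$ is rigid in $\R^d$.
\end{theorem}

\begin{proof}
We use induction on $|V(G)|$. By Lemma~\ref{lem:basic}(b) we may assume that $|V(G)|\geq d+2$. If $\cS$ is irreducible, take an edge $uv$ of $G(\cS)$. Then $G/uv$ is rigid by Lemma~\ref{lem:contract} and induction, so $G$ is rigid by Lemmas~\ref{lem:basic}(b) and~\ref{lem:standard}(b). If $\cS$ is reducible, let $\cQ$ consist of the maximal sets $Q$ for which $G[Q]$ is rigid. The hypotheses of Lemma~\ref{lem:local} hold by Lemma~\ref{lem:standard}(a) and induction, so again $G$ is rigid.
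\end{proof}

\subsection{Planarity}

For $d=3$ we need two facts about planar graphs. First, a triangle in a 4-connected plane graph cannot have vertices on both sides, so it bounds a face. Consequently,
\begin{equation}\label{eq:planar}
\text{a 4-connected planar graph has no $K_4$ and no edge in three triangles.}
\end{equation}
The second fact is proved by a case analysis in~\cite[Section 3]{CJT}. We deduce it from Mac Lane's theorem~\cite{M}, which says that a graph is planar if its binary cycle space has a basis in which each edge is used at most twice.

\begin{lemma}\label{lem:count}
If a non-planar graph $G$ on $n$ vertices has a spanning simplicial $2$-circuit $\cS$, then $|E(G)|\geq 3n-5$.
\end{lemma}

\begin{proof}
Suppose not. By Theorem~\ref{thm:F}, $G(\cS)$ has at least $3n-6$ edges. So $G=G(\cS)$ has exactly $3n-6$ edges, and its cycle space has dimension $2n-5$. The boundaries of any $|\cS|-1$ triangles of $\cS$ are linearly independent, so $|\cS|\leq 2n-4$. Each edge lies in at least two triangles of $\cS$, so $3|\cS|\geq 2(3n-6)$. Both inequalities are therefore tight. Thus each edge lies in exactly two triangles of $\cS$, and omitting one triangle leaves a basis of the cycle space. By Mac Lane's theorem $G$ is planar, a contradiction.
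\end{proof}

\section{Global rigidity of graphs with a spanning circuit}\label{sec:proof}

In this section we prove Theorem~\ref{thm:span}. Suppose that it fails for some $d\geq3$. Choose a counterexample $G=(V,E)$ with $n=|V|$ as small as possible and, subject to this, with $|E|$ as large as possible. Let $\cS$ be a spanning circuit in $G$. Since $G$ is $(d+1)$-connected and not complete, $n\geq d+3$. Adding an edge preserves the hypotheses of the theorem, so
\begin{equation}\label{eq:max}
G+xy\text{ is globally rigid for all non-adjacent }x,y\in V .
\end{equation}

\subsection{The structure of the counterexample}

\begin{claim}\label{cl:nbr}
If $G[X]$ is rigid and $C$ is a component of $G-X$, then $N(C)$ is a clique.
\end{claim}

\begin{proof}
Any two vertices of $N(C)$ are joined by a path through $C$. If they were non-adjacent, then $G$ would be globally rigid by~\eqref{eq:max} and Lemma~\ref{lem:JV}.
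\end{proof}

\begin{claim}\label{cl:small}
The vertex set $X$ of every non-spanning circuit in $G$ is a clique.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:basic}(b) we may assume that $|X|\geq d+2$. Theorem~\ref{thm:F} shows that $G[X]$ is rigid, so Claim~\ref{cl:nbr} applies to every component $C$ of $G-X$. In a path of $G$ with both ends in $X$, each excursion outside $X$ can therefore be replaced by an edge. It follows that $G[X]$ is $(d+1)$-connected. The connectivity of $G$ also gives $|N(C)|\geq d+1$, so $G[X]$ contains $K_{d+1}$. When $d=3$ this makes $G[X]$ non-planar, by~\eqref{eq:planar}.

The minimality of $n$ now implies that $G[X]$ is globally rigid. So the edge lengths of a generic realisation of $G$ determine the distance between any $x,y\in X$. If $x$ and $y$ were non-adjacent, then $G$ would be globally rigid by~\eqref{eq:max}.
\end{proof}

\begin{claim}\label{cl:irred}
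The circuit $\cS$ is irreducible.
\end{claim}

\begin{proof}
Let $F$ be a $d$-clique, and let $x$ and $y$ be distinct vertices adjacent to all of $F$. The sets $F-w+x$ and $F-w+y$, for $w\in F$, are the facets of a bipyramid, so they form a circuit in $G$ on $d+2<n$ vertices. By Claim~\ref{cl:small}, $xy\in E$. Hence $F$ and its common neighbours form a clique, which is the only maximal clique containing $F$.

Together with Claim~\ref{cl:small}, this shows that the maximal cliques of $G$ satisfy the hypotheses on $\cQ$ in Lemma~\ref{lem:local}. Since $V$ is not a clique, $\cS$ is irreducible.
\end{proof}

For $A\subseteq V$, let $\cS_A$ consist of the members of $\cS$ that meet $A$.

\begin{claim}\label{cl:sep}
Let $(A,S,B)$ be a separation of $G$. Then $\partial\cS_A$ is a simplicial $(d-2)$-cycle whose members are cliques of $G[S]$, and it is not the boundary of a chain in $G[S]$.
\end{claim}

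\begin{proof}
The chain $\cS_A$ avoids $B$, and the chain $\cS\setminus\cS_A$ avoids $A$. They have the same boundary, whose members are therefore cliques of $G[S]$. If a chain $\cT$ in $G[S]$ also had this boundary, then $\cS$ would be the sum of the non-spanning cycles $\cS_A\sd\cT$ and $(\cS\setminus\cS_A)\sd\cT$. This contradicts Claim~\ref{cl:irred}.
\end{proof}

\begin{claim}\label{cl:rigid}
If $X\subsetneq V$ and $G[X]$ is rigid, then $X$ is a clique.
\end{claim}

\begin{proof}
Let $C$ be a component of $G-X$. By Claim~\ref{cl:nbr}, $N(C)$ is a clique. If $N(C)\neq X$, then $G$ has a separation $(C,N(C),B)$, and Lemma~\ref{lem:basic}(c) contradicts Claim~\ref{cl:sep}.
\end{proof}

\subsection{Dimension at least four}

Suppose that $d\geq4$. Choose a vertex $v$ which has a non-neighbour, so that $G$ has a separation $(\{v\},N(v),B)$. Partition the link $\partial\cS_{\{v\}}$ into simplicial $(d-2)$-circuits $\cL_1,\dots,\cL_r$. Since $d-1\geq3$, each $G(\cL_i)$ is rigid in $\R^{d-1}$ by Theorem~\ref{thm:F}. So $G[V(\cL_i)+v]$ is rigid in $\R^d$ by Lemma~\ref{lem:standard}(c), and it is complete by Claim~\ref{cl:rigid}. By Lemma~\ref{lem:basic}(c), each $\cL_i$ is the boundary of a chain in $G[N(v)]$, and hence so is their sum $\partial\cS_{\{v\}}$. This contradicts Claim~\ref{cl:sep}, and proves Theorem~\ref{thm:span} for $d\geq4$. \qed

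\subsection{Dimension three}

Here we use the following result, whose proof is postponed to Section~\ref{sec:split}.

\begin{theorem}[Cruickshank~\cite{Cr}]\label{thm:split}
Let $uv$ be an edge of a graph $H$ such that $u$ and $v$ have degree at least $d+1$ and have at least $d-1$ common neighbours. If $H/uv$ is globally rigid in $\R^d$, then so is $H$.
\end{theorem}

Suppose that $d=3$. By Lemma~\ref{lem:count}, $|E|\geq 3n-5$.

\begin{claim}\label{cl:five}
$G$ is 5-connected.
\end{claim}

\begin{proof}
Suppose not. As $n\geq6$, there is a separation $(A,S,B)$ with $|S|=4$. For any such separation, $\partial\cS_A$ is a set of edges of $G[S]$ with even degree at every vertex, so it is empty, a triangle or a quadrilateral. By Claim~\ref{cl:sep} it is not a sum of boundaries of triangles of $G[S]$. Hence
\begin{equation}\label{eq:quad}
G[S]\text{ is a chordless quadrilateral, with edge set }\partial\cS_A .
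\end{equation}
Label it $x_1x_2x_3x_4$. Let $G_A=G[A\cup S]$ and $G_B=G[B\cup S]$ have $n_A$ and $n_B$ vertices. Then
\[
|E(G_A)|+|E(G_B)|=|E|+4\geq 3(n_A+n_B)-13,
\]
so by symmetry we may assume that $|E(G_A)|\geq 3n_A-6$. In particular $|A|\geq2$, since otherwise $G_A$ has five vertices and at most eight edges.

Put $G_1=G_A+x_1x_3$. Adding the triangles $x_1x_2x_3$ and $x_1x_3x_4$ to $\cS_A$ gives a spanning cycle in $G_1$. These two triangles are its only members containing $x_1x_3$. So if it were split into two non-empty cycles, one of them would lie in $\cS_A\subsetneq\cS$, which is impossible. Thus $G_1$ has a spanning circuit, and it has too many edges to be planar. On the other hand, $G_A$ is not rigid by Claim~\ref{cl:rigid}, so $G_1$ is not globally rigid by Theorem~\ref{thm:H}. The minimality of $n$ implies that $G_1-T$ is disconnected for some set $T$ of at most three vertices.

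Every component of $G_1-T$ meets $S$, since $G$ is 4-connected. The only non-adjacent pair of $G_1[S]$ is $\{x_2,x_4\}$, so $T$ separates $x_2$ from $x_4$ and contains $x_1$ and $x_3$. Hence some vertex $w\in A$ lies on every $x_2x_4$-path with interior in $A$. The same argument applied to $G_A+x_2x_4$ shows that some vertex of $A$ lies on every $x_1x_3$-path with interior in $A$.

Let $C$ be a component of $G[A]-w$. The set $N(C)\subseteq S+w$ does not contain both $x_2$ and $x_4$, and it has at least four vertices because it separates $C$ from $B$. So it consists of $x_1$, $x_3$, $w$ and one of $x_2,x_4$. By~\eqref{eq:quad} it induces a quadrilateral, and since $x_1x_3\notin E$, the vertex $w$ is adjacent to both $x_1$ and $x_3$. Now $x_1wx_3$ and an $x_1x_3$-path through $C$ have disjoint interiors in $A$, a contradiction.
\end{proof}

Let $uv$ be any edge of $G(\cS)$. The graph $G/uv$ is 4-connected by Claim~\ref{cl:five}, and it has a spanning circuit by Claim~\ref{cl:irred} and Lemma~\ref{lem:contract}. It is not globally rigid, by Lemma~\ref{lem:basic}(b) and Theorem~\ref{thm:split}. So it is planar, by the minimality of $n$. Therefore
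\[
|N(u)\cap N(v)|=|E|-1-|E(G/uv)|\geq(3n-5)-1-(3n-9)=3 .
\]

Finally, choose non-adjacent vertices $u$ and $x$ of $G$, and then edges $xy$ and $uv$ of $G(\cS)$ with $v\neq y$. This is possible by Lemma~\ref{lem:basic}(b). The vertices $u,v,x,y$ are distinct, and $x$ is not a common neighbour of $u$ and $v$. So $u$ and $v$ still have at least three common neighbours in $G/xy$. But $G/xy$ is 4-connected and planar by the previous paragraph, and this contradicts~\eqref{eq:planar}. The proofs of Theorems~\ref{thm:span} and~\ref{thm:main} are complete. \qed

\section{Vertex splitting}\label{sec:split}

It remains to prove Theorem~\ref{thm:split}. We claim no novelty in this section. The first step deforms a realisation together with its stress matrix, as does the second proof in~\cite{Cr}, in order to obtain a stress with a nondegeneracy property introduced in~\cite{JT}. The second step is the criterion of~\cite{CJT2}, proved by the averaging argument of Connelly and Whiteley~\cite{CW}.

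\begin{proof}[Proof of Theorem~\ref{thm:split}]
Put $H'=H/uv$. We regard each realisation $p$ of $H'$ as a realisation of $H$ by setting $p_u=p_v$.

\medskip\noindent
\emph{Step 1: some realisation of $H'$ which affinely spans $\R^d$ is infinitesimally rigid as a realisation of $H$.}
If $(H',p)$ is infinitesimally rigid, then every infinitesimal motion $m$ of $(H,p)$ with $m_u=m_v$ is trivial. So it suffices to find such a $p$ for which all infinitesimal motions of $(H,p)$ have $m_u=m_v$. Start with a generic realisation $p$ of $H'$, translated so that $p_v=0$, and let $W=N(u)\cap N(v)$. The equations for the edges $uw$ and $vw$ give
\begin{equation}\label{eq:perp}
\langle p_w,m_u-m_v\rangle=0\qquad(w\in W).
\end{equation}
If $|W|\geq d$ we are done. So assume that $|W|=d-1$, and let $L$ be the hyperplane spanned by the vectors $p_w$, $w\in W$. Put $A=N(u)\setminus(W+v)$. The degree hypothesis provides vertices $a\in A$ and $b\in N(v)\setminus(W+u)$. Note that $b\notin A$, so $H'$ has at least $d+2$ vertices.

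Let $U=V(H)\setminus\{u,v\}$, and let $P$ be the $U\times d$ matrix with rows $p_j$. Because $p_v=0$, the rules $\omega_{ij}=-M_{ij}$ and $\omega_{vj}=(M\one)_j$ identify the stresses of $(H',p)$ with the symmetric $U\times U$ matrices $M$ such that
\[
MP=0,\qquad M_{ij}=0\text{ for distinct non-adjacent }i,j,\qquad M\one\text{ is supported on }N_{H'}(v).
\]
Here $M$ is the stress matrix with the row and column of $v$ deleted. A stress matrix has zero row and column sums, so this deletion preserves its rank. By Theorem~\ref{thm:GHT} we can choose $\omega$ so that $M$ has rank $|U|-d$. The image of $M$ then consists of all $\lambda\in\R^U$ with $\sum_j\lambda_jp_j=0$. Take a non-zero such $\lambda$ supported on the $(d+1)$-set $W+a+b$, and write $\lambda=Ms$. By genericity, $\lambda_a\neq0$ and $p_a\notin L$.

For small $\varepsilon$, let $D$ be the diagonal matrix with diagonal $\one+\varepsilon s$, and put
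\[
P'=D^{-1}P,\qquad M'=DMD .
\]
Let $p'$ be the realisation given by the rows of $P'$ and by $p'_v=0$. We have $M'P'=0$ and $M'\one=D(M\one+\varepsilon\lambda)$, so $M'$ defines a stress $\omega'$ of $(H',p')$. Moreover,
\[
f:=\sum_{j\in A}\omega'_{vj}\,p'_j=\sum_{j\in A}\omega_{vj}\,p_j+\varepsilon\lambda_ap_a .
\]
This vector lies in $L$ for at most one value of $\varepsilon$. Fix a small $\varepsilon$ such that $f\notin L$ and $(H',p')$ is infinitesimally rigid. The vectors $p'_w$, $w\in W$, still span $L$, and $p'$ affinely spans $\R^d$.

Let $m$ be an infinitesimal motion of $(H,p')$. As in~\eqref{eq:perp}, $m_u-m_v$ is orthogonal to $L$. Apply~\eqref{eq:work} to the stress $\omega'$ of $(H',p')$ and the restriction of $m$ to $V(H')$. Only the edges $vj$ with $j\in A$ can contribute, since all other edges of $H'$ are edges of $H$. For $j\in A$, the equation for the edge $uj$ gives $\langle p'_j,m_j-m_v\rangle=\langle p'_j,m_u-m_v\rangle$. Hence $\langle f,m_u-m_v\rangle=0$. Since $f$ and $L$ span $\R^d$, we obtain $m_u=m_v$, as required.

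\medskip\noindent
\emph{Step 2: $H$ is globally rigid.}
Let $r$ be a generic realisation of $H'$. A minor of the rigidity matrix of $H$ that is non-zero at the realisation from Step~1 is also non-zero at $r$, so $(H,r)$ is infinitesimally rigid. It is also globally rigid, because any equivalent realisation places $u$ and $v$ at the same point and $H'$ is globally rigid.

Suppose that the graph $H$ is not globally rigid. Then there are generic realisations $p^k\to r$ of $H$, and realisations $q^k$ which are equivalent but not congruent to $p^k$. As $H$ is connected, we may translate the $q^k$ and pass to a subsequence so that they converge. The limit is equivalent, and hence congruent, to $r$. After applying an isometry we may assume that $q^k\to r$. Put $c^k=(p^k+q^k)/2$ and $m^k=p^k-q^k$. For all vertices $i$ and $j$,
\[
\|p^k_i-p^k_j\|^2-\|q^k_i-q^k_j\|^2=2\langle c^k_i-c^k_j,\,m^k_i-m^k_j\rangle .
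\]
So $m^k$ is an infinitesimal motion of $(H,c^k)$. Since $c^k\to r$, this framework is infinitesimally rigid for large $k$. Then $m^k$ is trivial, and the right-hand side vanishes for all $i$ and $j$. Thus $p^k$ and $q^k$ are congruent, a contradiction.
\end{proof}

\end{document}
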